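\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\mar}{\operatorname{mar}}
\newcommand{\EE}{\mathbb E}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}

\title[Phase transition and translation symmetry]{Phase transition and translation symmetry in the CAR algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The paper determines the fields of KMS states, with their action of the lattice translations, that occur for translation invariant dynamics on a quantum spin system over $\mathbb Z^d$. Besides existence at all temperatures and uniqueness at $\beta=0$, the only restriction is that the translations act with zero entropy.
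\end{abstract}

\section{Introduction}

A state $\omega$ on a unital $C^*$-algebra is a $\beta$-KMS state for a flow $\alpha$ when
\[
\omega(ab)=\omega(b\alpha_{i\beta}(a))
\]
for all $\alpha$-analytic $a$ and $b$. These states form a Choquet simplex $S^\alpha_\beta$, \cite{BR}. Its possible dependence on $\beta$ was investigated by Bratteli, Elliott, Herman and Kishimoto on algebras built for the purpose, \cite{BEH}, \cite{BEK}. Thomsen took the problem to the algebras of quantum spin systems. By Theorem 1.1 in \cite{Th} every UHF algebra has a generalized gauge action for which the $S^\alpha_\beta$, $\beta\neq0$, are infinite dimensional Bauer simplexes, no two of them affinely homeomorphic. Elliott and Thomsen later showed that the KMS simplexes of a flow make up a \emph{proper simplex bundle}, and that every such bundle with one point over $0$ comes from a flow on any given UHF algebra, \cite{ET}. See \cite{ES}, \cite{Ne} and \cite{CV} for other algebras.

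These constructions leave out the lattice. The dynamics of a homogeneous spin system commutes with the translations, which therefore act on the KMS simplexes. This action records how the translation symmetry is broken, and it is part of the phase diagram. Here the literature offers examples: interactions with many invariant equilibrium states, \cite{Is}, and interactions with non-periodic Gibbs states, \cite{vEM}, \cite{MT}. Kucherenko and Quas prescribe the number of ergodic equilibrium states as a function of the temperature, \cite{KQ}, but for continuous potentials, which need not define a flow.

The aim of this paper is to find all phase diagrams of translation invariant spin systems, the action included. Let $U=\bigotimes_{\mathbb Z^d}M_q(\mathbb C)$; for $q=2$ this is the CAR algebra. A \emph{spin flow} is a flow on $U$ which commutes with the translations and whose generator has the local observables as a core. It is \emph{classical} when it fixes the diagonal of $U$ pointwise.

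\begin{thm}\label{main}
Let $d\geq1$ and $q\geq2$, and let $(S,\pi)$ be a proper simplex bundle with an action of $\mathbb Z^d$. The following are equivalent.
\begin{enumerate}
\item[1)] $(S,\pi)$ is equivariantly isomorphic to the KMS bundle of a spin flow on $U$.
\item[2)] $(S,\pi)$ is equivariantly isomorphic to the KMS bundle of a classical spin flow on $U$.
\item[3)] $\pi$ is surjective, $\pi^{-1}(0)$ is one point, and the action has zero topological entropy on every fibre.
\end{enumerate}
The flow in \textup{2)} can be chosen such that its pressure is a real analytic function of $\beta$ which does not depend on $(S,\pi)$.
\end{thm}

With the trivial action this shows that Thomsen's extreme variation of simplexes occurs in every dimension for a translation invariant flow, all of whose KMS states are translation invariant. The flows are inner perturbations of generalized gauge actions, and their phase transitions leave no mark on the free energy.

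The construction has two steps. In Section \ref{slots} we start from a Hamiltonian with a unique Gibbs measure at every temperature and compose it with a limit of automorphisms of the configuration space. The composition preserves the thermodynamics exactly, but it lets weakly biased spins at one scale pass messages to the scale below. In Section \ref{prescribed} the messages are used to run an approximate martingale in $S$ through the scales. Its mean identifies a Gibbs measure with a point of $S$. Zero entropy is what makes the messages short enough to be transmitted.

Several ideas are borrowed: marker automorphisms from \cite{He}, approximation by conjugation from \cite{AK}, hierarchical error correction from \cite{Ga}, Shannon's random codes and Maurey's sampling argument. Lemma \ref{surface} is close to the surface energy estimates in \cite{AM}. For Markov random fields a connection between entropy and the tail field appears in \cite{dHS}.

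The interactions we construct have long range. They belong to Sullivan's class of variation-summable interactions, \cite{Su}, \cite{BGMMT}, and we do not claim that they are norm-summable.

\section{Spin flows on a UHF algebra}

Set $G=\mathbb Z^d$ with the supremum norm, $\Delta(R)=\{i\in G:|i|\leq R\}$ and $\Lambda(L)=\{0,\dots,L-1\}^d$. Let $\Omega=\{0,\dots,q-1\}^G$ and $(T^gx)_i=x_{i+g}$. The diagonal of $U$ is $C(\Omega)$, and the translation $\tau_g$ of $U$ acts on it by $\tau_g(\varphi)=\varphi\circ T^g$. For finite $\Lambda\subseteq G$, let $U_\Lambda$ be the algebra of observables in $\Lambda$. The flows of the translation invariant interactions in Theorem 6.2.4 of \cite{BR} are spin flows.

Following \cite{ET}, a proper simplex bundle is a second countable locally compact Hausdorff space $S$ with a proper continuous map $\pi:S\to\mathbb R$ such that
\begin{itemize}
\item each fibre $S_\beta=\pi^{-1}(\beta)$ is a metrizable Choquet simplex, possibly empty, and
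\item the space $\mathcal A(S)$ of continuous real functions that are affine on the fibres separates points.
\end{itemize}
Isomorphisms are homeomorphisms over $\mathbb R$ that are affine on the fibres, and actions are by such maps. The KMS bundle of a spin flow is $\{(\omega,\beta):\omega\in S^\alpha_\beta\}$, with the action $g\cdot(\omega,\beta)=(\omega\circ\tau_g,\beta)$.

A compact $G$-space $X$ has zero topological entropy if and only if the following holds for all $f\in C(X)$ and $\epsilon>0$: there is a partition of $X$ into $e^{o(L^d)}$ sets on which all the functions $f(g\,\cdot)$, $g\in\Delta(L)$, oscillate by at most $\epsilon$. It suffices to test a separating family of functions $f$.

Write $x\sim y$ when $x,y\in\Omega$ differ at finitely many sites. A \emph{cocycle} is a real function $c$ on this relation with $c(x,y)+c(y,z)=c(x,z)$, which is continuous on each set $\{(x,y):x=y\text{ off }\Lambda\}$ with $\Lambda$ finite. Its norm is
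\[
\|c\|=\sup\{|c(x,y)|: x\text{ and }y\text{ differ at one site}\}.
\]
The algebra $U$ is the $C^*$-algebra of the relation $\sim$, and multiplication by $e^{itc}$ defines a flow $\alpha^c$ which fixes $C(\Omega)$, \cite{Re1}. The span of $C(\Omega)\bigcup_\Lambda U_\Lambda$ is an invariant dense subspace of the domain of the generator, and hence a core. Approximation by locally constant functions shows that the local observables are a core too. So $\alpha^c$ is a classical spin flow when $c$ is translation invariant.

A probability measure $\mu$ on $\Omega$ is a \emph{$\beta$-Gibbs measure} for $c$ when
\begin{equation}\label{gibbs}
\mu(\theta A)=\int_Ae^{-\beta c(\theta x,x)}\,\mathrm d\mu(x)
\end{equation}
for every injective Borel map $\theta:A\to\Omega$ with $\theta x\sim x$. It suffices to check this for the maps that replace one finite pattern by another. By Proposition II.5.4 in \cite{Re1}, restriction to $C(\Omega)$ identifies the $\beta$-KMS states of $\alpha^c$ with the $\beta$-Gibbs measures for $c$. The action of $g$ becomes $\mu\mapsto T^g_*\mu$.

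\section{KMS states and entropy}

In this section we prove that 1) implies 3) in Theorem \ref{main}. Relative entropy is denoted by $S(\cdot\,\|\,\cdot)$. We use its monotonicity and the following fact from Araki's perturbation theory; see Sections 5.4.1 and 6.2.3 of \cite{BR}, and \cite{OP}. If $\omega$ is a $\beta$-KMS state for a flow with generator $\delta$ and $P=P^*\in U$, then the flow with generator $\delta+i[P,\cdot\,]$ has a $\beta$-KMS state $\omega'$ with $S(\omega\|\omega')\leq2|\beta|\|P\|$.

\begin{lemma}\label{surface}
Let $\alpha$ be a spin flow and $\beta\in\mathbb R$. Then $S^\alpha_\beta\neq\emptyset$, and there are states $\omega_L$ on $U_{\Delta(L)}$ such that
\[
\sup_{\omega\in S^\alpha_\beta}S\big(\omega|_{U_{\Delta(L)}}\,\big\|\,\omega_L\big)=o(L^d).
\]
\end{lemma}

\begin{proof}
Let $\delta$ be the generator, and fix a finite group of unitaries which spans $M_q(\mathbb C)$. Let $\Av_\Lambda$ denote the average over the tensor products $u\in U_\Lambda$ of elements of this group. Set
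\[
H_\Lambda=-i\Av_\Lambda\delta(u)u^*,
\]
a self-adjoint element of $U$. The substitution $u\mapsto vu$ shows that $\delta(v)=i[H_\Lambda,v]$ for $v$ in the product group, and hence for all $v\in U_\Lambda$. Since the local observables are a core, $\Ad e^{itH_\Lambda}\to\alpha_t$ as $\Lambda$ increases to $G$. Then $S_\beta^\alpha\neq\emptyset$ by \cite{PS}.

For $g\notin\Lambda$ the Leibniz rule gives
\[
H_{\Lambda\cup\{g\}}=H_\Lambda+\Av_\Lambda u\,\tau_g(H_{\{0\}})\,u^*.
\]
Thus $H_{\Delta(L)}$ is a sum over $g\in\Delta(L)$ of the images of $\tau_g(H_{\{0\}})$ under contractions that preserve $U_{\Delta(L)}$. By approximating $H_{\{0\}}$ with local elements we find self-adjoint $H'_L\in U_{\Delta(L)}$ such that $P_L=H'_L-H_{\Delta(L)}$ has norm $o(L^d)$. The flow generated by $\delta+i[P_L,\cdot\,]$ agrees with $\Ad e^{itH'_L}$ on $U_{\Delta(L)}$. Its $\beta$-KMS states therefore all restrict to the Gibbs state $\omega_L$ of $H'_L$, and the estimate follows.
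\end{proof}

\begin{prop}\label{entropy}
For a spin flow $\alpha$ the translations act on each $S^\alpha_\beta$ with zero topological entropy.
\end{prop}

\begin{proof}
Let $b$ be local and self-adjoint with $\|b\|\leq1$. Choose $R$ so large that the translates of $b$ by $RG$ commute. It suffices to show, for each $\epsilon>0$ and each set $\Gamma=\Delta(L)\cap(g_0+RG)$, that the following holds. If $\omega_1,\dots,\omega_N\in S^\alpha_\beta$ and the vectors $m_k=(\omega_k(\tau_gb))_{g\in\Gamma}$ have mutual distances greater than $2\epsilon$ in the supremum norm, then $\log N=o(L^d)$.

Let $P_k$ be the joint distribution of $(\tau_gb)_{g\in\Gamma}$ in $\omega_k$. By Lemma \ref{surface} there is a distribution $P$ with $S(P_k\|P)\leq\kappa_L$ for all $k$, where $\kappa_L=o(L^d)$. Fix a large integer $t$ and set $\theta=2/(t\epsilon^2)$. Take $t$ independent samples, and let $D_k$ be the event that their mean deviates from $m_k$ by more than $\epsilon$ in at most $\theta|\Gamma|$ coordinates. The inequalities of Chebyshev and Markov give $P_k^{\otimes t}(D_k)\geq1/2$. Hence
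\[
t\kappa_L\geq-\tfrac12\log P^{\otimes t}(D_k)-\log2 .
\]

Divide $[-1,1]$ into $\lceil1/\epsilon\rceil$ intervals of length at most $2\epsilon$. For an outcome in $D_k$, the index $k$ is determined by the set of deviating coordinates and the intervals that contain $m_k$ in these coordinates. Each outcome therefore lies in at most
\[
B=\sum_{i\leq\theta|\Gamma|}\binom{|\Gamma|}{i}\lceil1/\epsilon\rceil^i
\]
of the events, and $N\leq4Be^{2t\kappa_L}$. Since $\limsup_LL^{-d}\log B\to0$ as $t\to\infty$, we are done.
\end{proof}

As $U$ has a unique trace state, 1) implies 3). It remains to prove that 3) implies 2), and the statement about the pressure.

\section{Constructions with slots}\label{slots}

\subsection{A cocycle without phase transition}

For each $n\geq1$ we introduce the following \emph{channels of stage $n$}:
\begin{itemize}
\item a \emph{thermometer};
\item a \emph{position channel} and a \emph{seed channel} for each \emph{colour} $\kappa\in\{1,\dots,n\}$;
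\item a \emph{relay channel} $(n,\kappa,m)$ for each colour $\kappa$ and each $m\geq n$.
\end{itemize}
The channel $(n,\kappa,m)$ has \emph{level} $m$, and the others have level $n$. There are at most $4m^2$ channels of level $m$. We number the channels $a=1,2,\dots$ by increasing level, so that $a\leq4m^3$ when $a$ has level $m$. Set
\[
r_m=2^{dm^5},\qquad \lambda_m=e^{-m^4},\qquad \eta_m=10^{-m}.
\]
Note that $r_{m+1}/r_m$, $\lambda_m^{-1}$ and $\eta_m^{-1}$ are all $r_m^{o(1)}$. Let $h_a=0$ for position and seed channels, and $h_a=r_m^{-10}$ for the other channels of level $m$.

A \emph{slot} of channel $a$ in $x\in\Omega$ is an occurrence, along the first coordinate direction, of a word
\[
1\,1\,0^a\,1\,0\,\epsilon\,0,\qquad\epsilon\in\{0,1\}.
\]
We call $\epsilon$ its \emph{variable letter} and $(-1)^\epsilon$ its \emph{sign}. These words end in $0$ and contain $11$ only at the beginning, so distinct slots are disjoint. It follows that changing variable letters neither destroys nor creates slots. The \emph{skeleton} of $x$ is obtained by setting all variable letters to $0$, and $x$ is determined by its skeleton and its signs.

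Let $\sigma_a(x,i)$ be the sign of the slot of channel $a$ that starts at $i$, and $0$ if there is none. Then $\sigma(x)$ is an \emph{array}, by which we mean an element of $\{-1,0,1\}^{\mathbb N\times G}$. The shifts $T^j$ act on arrays, and the \emph{distance} between two arrays is the number of entries where they differ. Changing one letter of $x$ changes at most two entries of $\sigma(x)$. Set
\[
e_0(x)=-\sum_ah_a\sigma_a(x,0),\qquad c_0(x,y)=\sum_{g\in G}\big(e_0(T^gx)-e_0(T^gy)\big).
\]
Since $\sum_ah_a<\infty$, this is a translation invariant cocycle, and $\|c_0\|\leq2$.

In the rest of the paper all estimates concern $\beta$ in an arbitrary compact set $K\subseteq\mathbb R\setminus\{0\}$. Constants $C$ and the meaning of `large' may depend on $K$, $d$ and $q$. The constructions do not depend on $K$.

\begin{lemma}\label{reference}
The cocycle $c_0$ has a unique $\beta$-Gibbs measure $\nu_\beta$.
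\begin{enumerate}
\item[1)] Given the skeleton, the signs are independent, with mean $\tanh(\beta h_a)$ in channel $a$.
\item[2)] Let $m$ be large, $a$ a channel of level at most $m$, and $D\subseteq G$ finite. With probability at least $1-e^{-\lambda_m|D|}$, at least $\lambda_m|D|$ slots of channel $a$ start in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Different lines in the first coordinate direction do not interact. On a finite union of such lines $c_0$ comes from a one-dimensional interaction with bounded surface energy, because $\sum_a(a+6)h_a<\infty$. This gives uniqueness, \cite[Theorem 8.39]{Ge}. Item 1) follows from \eqref{gibbs} applied to the reversal of one sign.

For 2), put $l=a+6$ and choose at least $|D|/l$ points of $D$ whose first coordinates are congruent modulo $l$. The segments of length $l$ that start at these points are disjoint. Given all letters outside it, each segment is a slot of channel $a$ with probability at least $p=(qe^{2|\beta|})^{-l}$. Since $p/(8l)\geq\lambda_m$ for large $m$, Chernoff's bound applies.
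\end{proof}

\subsection{Rearranging the signs}\label{rearranging}

Let $M_1<M_2<\cdots$ be integers with $M_n>n$. Set
\[
V_n=r_{M_n}^{22},\qquad L_n=V_n^{1/d},\qquad\Lambda_n=\Lambda(L_n).
\]
Then $L_{n-1}$ divides $L_n$, and $L_n/L_{n-1}\geq4^n$. The relay channels $(n,\kappa,m)$ with $m\leq M_n$ have \emph{inputs}:
\begin{itemize}
\item for $m=M_n$, the position and seed channels of stage $n$ and colour $\kappa$;
\item for $n<m<M_n$, the channel $(n,\kappa,m+1)$;
\item for $m=n$, the channel $(n,\kappa,n+1)$, the thermometer of stage $n$, and all the channels $(n+1,\kappa',n+1)$.
\end{itemize}
We call $(n,\kappa,n)$ a \emph{label channel}. Suppose that each channel $a=(n,\kappa,m)$ with $m\leq M_n$ is given a \emph{rule}. This is a map $R_a$ from arrays to $\{\pm1\}^{\Lambda_n}\cup\{\emptyset\}$ such that
\begin{enumerate}
\item[(R1)] $R_a(\sigma)$ depends only on the entries in $\Delta(3L_n)$ of the inputs of $a$, and
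\item[(R2)] for every array $\sigma$, the cubes $j+\Lambda_n$ with $R_a(T^j\sigma)\neq\emptyset$ are pairwise disjoint.
\end{enumerate}

For any map $R$ on arrays, the \emph{margin} $\mar(R,\sigma)\in\{0,1,\dots,\infty\}$ is the largest $\rho$ such that $R$ is constant on the ball of radius $\rho$ about $\sigma$. If $\sigma$ and $\sigma'$ have distance $1$, then either $R(\sigma)=R(\sigma')$ and the margins differ by at most $1$, or both margins are $0$.

For $a=(n,\kappa,m)$ divide $\Lambda_n$ into $V_nr_m^{-17}$ cubes $B_1,B_2,\dots$ of volume $r_m^{17}$. Let $x\in\Omega$. When $R_a(T^j\sigma(x))=y\neq\emptyset$ and $k\leq\mar(R_a,T^j\sigma(x))$, we call
\[
D=j+\{i\in B_k:y_i=-1\}
\]
an \emph{active set} of $a$. The active sets of $a$ are disjoint by (R2). Put $\Sigma_D(x)=\sum_{i\in D}\sigma_a(x,i)$. We define $\Phi(x)$ by keeping the skeleton and making the following change:
\begin{quote}
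for every $a$ and every active set $D$ of $a$ with $|\Sigma_D(x)|\leq r_m^9$, reverse the signs of the slots of channel $a$ that start in $D$.
\end{quote}
All active sets are computed from $x$. Let $\Phi_n$ be the map which makes these changes only in the stages $\leq n$. Both maps are Borel and commute with $T$.

\begin{lemma}\label{phi}
\begin{enumerate}
\item[1)] $\Phi_n$ is a homeomorphism.
\item[2)] $\Phi$ maps each $\sim$-class bijectively onto a $\sim$-class.
\item[3)] The functions $c_n(x,y)=c_0(\Phi_nx,\Phi_ny)$ and $c(x,y)=c_0(\Phi x,\Phi y)$ are translation invariant cocycles, and $\|c-c_n\|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Only finitely many channels are altered, each by a finite range operation. When the inputs of $a$ are fixed, the operation on $a$ is an involution. The input relation has no cycles, so $x$ can be recovered from $\Phi_nx$ one channel at a time.

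2) If $x\sim y$, then $\sigma(x)$ and $\sigma(y)$ differ in finitely many entries. Each entry affects only finitely many active sets, so $\Phi x\sim\Phi y$. If moreover $\Phi x=\Phi y$, then $\Phi_nx=\Phi_ny$ for large $n$, and $x=y$.

Let $\xi'\sim\Phi x$, and choose $n$ such that $\sigma(\xi')$ and $\sigma(\Phi x)$ agree in the stages $>n$. Replace the signs of $\xi'$ in these stages by those of $x$, and call the result $\xi''$. Then $\xi''\sim\Phi_nx$, so $y=\Phi_n^{-1}\xi''\sim x$. The channels of stage $>n$ have their inputs in the stages $>n$, and therefore $\Phi y=\xi'$.

3) We have $c=c_0+\sum_ac^a$, where $c^a$ is the finite range cocycle of the formal Hamiltonian
\[
\sum_{D\text{ active for }a}2h_a\Sigma_D\,1_{\{|\Sigma_D|\leq r_m^9\}}.
\]
The cocycle $c_n$ is the corresponding sum over the stages $\leq n$. Every term of the Hamiltonian is bounded by $2/r_m$. Changing an entry of channel $a$ affects at most one term. Changing an entry of an input affects only the positions $j$ within distance $3L_n$. By (R2) at most $C$ of these carry active sets before or after the change, and each of them gains or loses at most one active set. Hence $\|c^a\|\leq C/r_m$, and $\sum_a\|c^a\|<\infty$.
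\end{proof}

From now on $\xi$ denotes $\Phi(x)$. Let $\mathcal E_n$ be the $\sigma$-algebra generated by the skeleton and the signs of $\xi$ in the stages $\leq n$. A probability measure on $\Omega$ is called \emph{$n$-regular} at $\beta$ when
\begin{itemize}
\item the skeleton has the same distribution as under $\nu_\beta$, and
\item given the skeleton and the signs of $x$ in the stages $>n$, the signs of $\xi$ in the stages $\leq n$ are independent with means $\tanh(\beta h_a)$.
\end{itemize}
The signs of $x$ in stage $n$ are functions of the skeleton, the signs of $\xi$ in stage $n$ and the signs of $x$ in stage $n+1$. So $n$-regular measures are $(n-1)$-regular. In channels without a rule, $x$ and $\xi$ have the same signs.

\begin{lemma}\label{regular}
If $\mu$ is a $\beta$-Gibbs measure for $c$, then $\Phi_*\mu=\nu_\beta$, and $\mu$ is $n$-regular for all $n$.
\end{lemma}

\begin{proof}
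By Lemma \ref{phi}, the replacement of one finite pattern in $\xi$ by another lifts to a Borel bijection $\theta$ between the inverse images of the two cylinders, with $\theta x\sim x$. Applying \eqref{gibbs} to $\theta$ shows that $\Phi_*\mu$ is a $\beta$-Gibbs measure for $c_0$.

Now let $\theta$ be the lift of the reversal of the sign $\sigma_a(\xi,i)$, where $a$ has stage $\leq n$. It preserves the skeleton, the other signs of $\xi$, and the signs of $x$ in the stages $>n$. Since $c(\theta x,x)=2h_a\sigma_a(\xi,i)$, the conditional mean of this sign given all these data is $\tanh(\beta h_a)$.
\end{proof}

Let $Y^a(x)\in\{\pm1\}^G$ be $-1$ on the active sets of $a$ and $1$ elsewhere.

\begin{lemma}\label{writing}
Let $a=(n,\kappa,m)$ have a rule, with $m$ large, and let $L\geq1$. Under an $n$-regular measure, with probability at least $1-1/r_m$, we have $\sigma_a(x,i)=Y^a_i\sigma_a(\xi,i)$ for all but at most $L^dr_m^{-11}$ sites $i\in\Delta(40mL)$.
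\end{lemma}

\begin{proof}
Write $r=r_m$. Condition on the skeleton and on the signs of $x$ in the inputs of $a$. This fixes the active sets, and the signs of $\xi$ in channel $a$ remain independent. For an active set $D$ we have $|\Sigma_D(x)|=|\Sigma_D(\xi)|$. The sum $\Sigma_D(\xi)$ has at most $r^{17}$ terms, and its mean has modulus at most $|\beta|r^7$. By Hoeffding's inequality it exceeds $r^9$ in modulus with probability at most $2e^{-r/3}$. So the identity fails at a given site with at most this probability, and Markov's inequality completes the proof.
\end{proof}

\subsection{Codes}

Let $\Lambda=\Lambda(L)$, $V=L^d$ and $\mathcal C\subseteq\{\pm1\}^\Lambda$. A \emph{patchwork} is a set of \emph{pieces} $(j,y)\in G\times\mathcal C$ whose cubes $j+\Lambda$ are pairwise disjoint. Its \emph{pattern} $Y\in\{\pm1\}^G$ equals $y_{i-j}$ for $i$ in the cube of a piece $(j,y)$, and $1$ elsewhere. We call $\mathcal C$ a \emph{code} when
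\begin{equation}\label{code}
\Big|\sum_{i\in\Lambda}y_iY_{j+i}\Big|\leq V/2
\end{equation}
for every patchwork and every $(j,y)\in G\times\mathcal C$ which is not one of its pieces.

\begin{lemma}\label{codes}
There is $\gamma>0$ such that for all large $L$ there are codes on $\Lambda(L)$ of every size up to $e^{\gamma V}$.
\end{lemma}

\begin{proof}
Choose the words independently and uniformly. Consider the sums $\sum_{i\in B}y_i$ and $\sum_{i\in B}y_iy'_{i+g}$, where $B$ and $B+g$ are boxes in $\Lambda$, and $g\neq0$ if $y$ and $y'$ have the same index. Each is a sum of at most $V$ independent fair signs, and there are at most $CV^3e^{2\gamma V}$ of them. For small $\gamma$, Hoeffding's inequality shows that with positive probability they are all bounded by $2^{-d-3}V$.

The cube $j+\Lambda$ meets at most $2^d$ pieces, since each such piece contains one of its corners. The sum in \eqref{code} is therefore a signed sum of at most $1+2^{d+1}$ of the sums above.
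\end{proof}

Fix a channel $a$ and a code $\mathcal C$. For an array $\sigma$, the \emph{score} of $(j,y)\in G\times\{\pm1\}^\Lambda$ is
\[
\Big|\sum_{i\in\Lambda}y_i\sigma_a(j+i)\Big|\Big/\max\Big\{1,\sum_{i\in\Lambda}|\sigma_a(j+i)|\Big\}.
\]
We say that $\sigma$ \emph{shows} $(j,y)\in G\times\mathcal C$ in channel $a$ when the score of $(j,y)$ is strictly greater than that of $(j,1)$ and than those of all other $(j',y')\in G\times\mathcal C$ with $|j'-j|<L$. The pairs shown by an array always have disjoint cubes.

\begin{lemma}\label{reading}
Let $h_a=r_m^{-10}$ with $m$ large, and assume that $\log(V|\mathcal C|)\leq r_m^{-21}V$. There is a set of $\nu_\beta$-measure at least $1-1/r_m$, defined in terms of the skeleton and the signs in channel $a$, whose elements $\xi$ have the following property.

Let $\ell\leq30m$ and let $Y$ be the pattern of a patchwork. Let $\sigma$ be an array with $\sigma_a(i)=Y_i\sigma_a(\xi,i)$ for all but at most $2Vr_m^{-11}$ sites in $\Delta((\ell+2)L)$. Then the pairs $(j,y)$ with $|j|\leq\ell L$ which $\sigma$ shows in channel $a$ are exactly the pieces with $|j|\leq\ell L$.
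\end{lemma}

\begin{proof}
Write $r=r_m$, $\lambda=\lambda_m$ and $\vartheta=\tanh(\beta h_a)$. Call $z\in\{\pm1\}^\Lambda$ a test word if $z_i=y_iY_{j+i}$ for some patchwork and some $(j,y)\in G\times\mathcal C$. By \eqref{code}, a test word is either constantly $1$ or takes both values at least $V/4$ times. At most $2^d$ pieces meet $j+\Lambda$, so there are at most $\exp(Cr^{-21}V)$ test words. We require the following for all test words $z$ and all $|j|\leq(30m+1)L$:
\begin{itemize}
\item for each value taken by $z$, at least $\lambda V/4$ slots of channel $a$ start at sites $j+i$ where $z_i$ has this value;
\item $\big|\sum_{i\in\Lambda}z_i\big(\sigma_a(\xi,j+i)-\vartheta|\sigma_a(\xi,j+i)|\big)\big|\leq Vr^{-10.4}$.
\end{itemize}
By Lemma \ref{reference} and Hoeffding's inequality, each requirement fails with probability at most $2\exp(-r^{-20.8}V/2)$. The union bound gives less than $1/r$.

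Now let $Y$ and $\sigma$ be as in the statement. Up to an error $Cr^{-10.4}/\lambda$, the score of $(j,y)$ is $|\vartheta|$ when $y_iY_{j+i}\equiv1$, and at most $(1-\lambda/2)|\vartheta|$ when $(y_iY_{j+i})_i$ is another test word. Call these scores high and low. Since $\lambda|\vartheta|=r^{-10-o(1)}$, every high score exceeds every low score.

The pieces have high scores, and the other elements of $G\times\mathcal C$ have low scores. The score of $(j,1)$ is low when $j$ is the position of a piece, and high when $j+\Lambda$ meets no piece. Hence the pieces are shown. Any other pair is beaten either by a piece which meets it or by $(j,1)$.
\end{proof}

\subsection{Frames}\label{frames}

Fix a stage $n$, and write $M=M_n$, $r=r_M$, $V=V_n$ and $L=L_n$. Let $k'\leq\log r$ be given, and define $k$ by $2^k=2^{d+3}V$.

There is a set $A\subseteq\Lambda_n$ with $|A|\geq\sqrt V/3$ whose distinct translates have at most one point in common. Indeed, take a Sidon set of this size in $\{0,\dots,V-1\}$, \cite{ErT}, and write its elements in base $L$. Divide $A$ into sets $A_1,\dots,A_{k+k'}$ of nearly equal size.

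For a given colour, let $X_l(j)$ be the sum of the entries of an array over $j+A_l$, taken in the position channel when $l\leq k$ and in the seed channel when $l>k$. Call $j$ a \emph{candidate} when $X_l(j)>0$ for all $l\leq k$. Call it a \emph{frame} of stage $n$ and of this colour when it is the only candidate $j'$ with $|j'-j|<L$. The \emph{seed} at $j$ is the string of $k'$ bits that records which of the sums $X_l(j)$, $l>k$, are positive. The cubes $j+\Lambda_n$ of the frames of one colour are disjoint.

Call the skeleton \emph{good} when, for all colours, all $l$ and all $|j|\leq40ML$, at least $r^{10.5}$ slots of the relevant channel start in $j+A_l$. Since $|A_l|=r^{11-o(1)}$, Lemma \ref{reference} shows that this has probability at least $1-1/r$ for large $n$.

\begin{lemma}\label{fresh}
Let $n$ be large and $|j|\leq30ML$. Under an $n$-regular measure, conditionally on a good skeleton, the following hold for each colour.
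\begin{enumerate}
\item[1)] The probability that $j$ is a frame lies between $2^{-k-2}$ and $2^{-k}$.
\item[2)] The probability that $j$ is a frame, and that this property or the seed at $j$ can be altered by changing $r^5$ entries, is at most $2^{-k}r^{-1/5}$.
\item[3)] The bits of the seed at $j$ are independent, and their joint distribution is within $r^{-1/5}$ of the uniform one.
\end{enumerate}
\end{lemma}

\begin{proof}
The signs involved are independent and fair. Put $\epsilon=Cr^{-1/4}$. Each sum $X=X_l(j')$ satisfies
\[
\mathbb P(|X|\leq2r^5)\leq\epsilon,\qquad\mathbb P(X>0)\geq\tfrac12-\epsilon,\qquad\mathbb P(X\geq-2r^5)\leq\tfrac12+\epsilon.
\]
For $j'\neq j$ these estimates persist when we condition on the entries in $j+A$, since that fixes at most one term. The sums for different $l$ are independent and $k+k'\leq C\log r$, which gives 3).

The site $j$ is a candidate with probability between $2^{-k-1}$ and $2^{-k}$. Given the entries in $j+A$, there is another candidate at distance less than $L$ with probability at most $2^dV\cdot2^{1-k}=1/4$. This proves 1).

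Call $j'$ doubtful if $X_l(j')\geq-2r^5$ for all $l\leq k$ and $|X_l(j')|\leq2r^5$ for some $l\leq k+k'$. This has probability at most $C\epsilon2^{-k}\log r$, and for $j'\neq j$ the same bound holds given the entries in $j+A$. In the event in 2), $j$ is a candidate and some $j'$ with $|j'-j|<L$ is doubtful. Summation over $j'$ proves 2).
\end{proof}

\section{Spin flows with a prescribed KMS bundle}\label{prescribed}

In this section $(S,\pi)$ satisfies condition 3) of Theorem \ref{main}.

\subsection{The choice of rules}

We need two known facts. A metrizable Choquet simplex is an inverse limit of finite dimensional simplexes with surjective affine connecting maps, \cite{LL}. A continuous affine function on a fibre of $S$ extends to an element of $\mathcal A(S)$, \cite[Lemma 4.4]{ET}.

\begin{lemma}\label{labels}
Let $E$ be a finite dimensional space of bounded functions in $\mathcal A(S)$, let $J$ be a compact interval, and let $\epsilon>0$. For each $L$ there are a finite set $W\subseteq S$, with $\log|W|=o(L^d)$, and non-negative functions $p_w\in\mathcal A(S)$, $w\in W$, with sum $1$, such that for all $s\in\pi^{-1}(J)$:
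\begin{enumerate}
\item[1)] $\big|\sum_wp_w(s)f(g\cdot w)-f(g\cdot s)\big|\leq\epsilon\|f\|$ for $f\in E$ and $|g|\leq2L$;
\item[2)] $|\pi(w)-\pi(s)|\leq\epsilon$ when $p_w(s)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $F=\{f(g\,\cdot):f\in E,\ \|f\|\leq1,\ |g|\leq2L\}$ is norm compact. Let $\beta\in J$. Take barycentric coordinates in a sufficiently good finite dimensional quotient of $S_\beta$, and lift the vertices. After a small perturbation we obtain strictly positive continuous affine functions $\psi_k$ on $S_\beta$ with sum $1$, and points $w_k\in S_\beta$, such that
\[
\Big|\sum_k\psi_k(s)f(w_k)-f(s)\Big|<\epsilon/2,\qquad f\in F,\ s\in S_\beta.
\]
Extend the $\psi_k$ to elements of $\mathcal A(S)$ with sum $1$. Since $\pi$ is proper, the positivity and the inequality persist over an open interval about $\beta$ of length less than $\epsilon/2$.

Cover $J$ by finitely many such intervals. Choose continuous functions $\chi_i\geq0$ with compact supports in them, whose sum is at most $1$ and equals $1$ on $J$. Take the functions $(\chi_i\circ\pi)\psi_{i,k}$ with the points $w_{i,k}$, and the function $1-\sum_i\chi_i\circ\pi$ with an arbitrary point of $\pi^{-1}(J)$. They satisfy 1) and 2) with $\epsilon/2$.

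Every ergodic measure on $\pi^{-1}(J)$ is carried by a fibre. By the variational principle, \cite{Mi}, $\pi^{-1}(J)$ therefore has zero topological entropy. So it has a partition into $e^{o(L^d)}$ sets on which $\pi$ and all $f\in F$ oscillate by at most $\epsilon/2$. Keep one point from each set, and add up the functions whose points lie in that set.
\end{proof}

Choose a sequence $f_1,f_2,\dots$ of bounded functions in $\mathcal A(S)$ which separates points, and a point $s(b)\in S_b$ for every $b\in\mathbb R$. We choose the data of stage $n$ recursively, starting from $E_0=\mathbb R1$, $L_0=1$ and a one-point set $W_0$ with the function $p^0=1$.

Let $E_n$ be the span of $E_{n-1}$, $f_n$ and the functions $p^{n-1}_w(g\,\cdot)$ with $w\in W_{n-1}$ and $|g|\leq2L_{n-1}$. Choose a power $N_n$ of $2$ with $N_n\geq2^n|W_{n-1}|$, and set
\[
Z_n=\{1,\dots,2^n\}\times\{1,\dots,N_n\}.
\]
We identify $Z_n$ with the set of seeds of stage $n$, with $k'=\log_2|Z_n|$, so that the first $n$ bits give the first coordinate. Then take $M_n$ so large that:
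\begin{itemize}
\item $k'\leq\log r_{M_n}$ and $\log(V_n|Z_n|)\leq r_{M_n}$;
\item Lemma \ref{labels}, applied to $E_n$, $J=[-n-1,n+1]$, $\epsilon=\eta_{n+1}$ and $L=L_n$, gives $W_n$ and $(p^n_w)$ with $\log(V_n|W_n|)\leq r_{n+1}^{-21}V_n$;
\item there are codes $\{y_z:z\in Z_n\}$ and $\{y_w:w\in W_n\}$ on $\Lambda_n$.
\end{itemize}
The first code is used to read the channels $(n,\kappa,m)$ with $n<m\leq M_n$, and the second to read the label channels of stage $n+1$. In both cases the size condition in Lemma \ref{reading} holds.

\smallskip
\emph{The rules for $m>n$} copy the frames and their seeds downwards. For $m=M_n$, let $R_{(n,\kappa,m)}(\sigma)=y_z$ when $0$ is a frame of colour $\kappa$ with seed $z$. For $n<m<M_n$, let $R_{(n,\kappa,m)}(\sigma)=y_z$ when $\sigma$ shows $(0,y_z)$ in channel $(n,\kappa,m+1)$. In all other cases the value is $\emptyset$.

\smallskip
\emph{The rule for a label channel} reads a point of $S$ from the stage above and writes samples from it for the stage below. Put $\rho_n=V_nr_n^{-17}$.

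The \emph{instruction} $I_n(\sigma)$ is defined as follows. Take the least colour $\kappa'$ for which $\sigma$ shows a pair $(v,y_w)$ with $0\in v+\Lambda_n$ in channel $(n+1,\kappa',n+1)$, and set $I_n(\sigma)=(v,w)$. If there is no such colour, $I_n(\sigma)=\emptyset$.

With $a$ the thermometer of stage $n$, and $u\in\{1,\dots,2^n\}$, set
\[
\hat\beta_n(\sigma)=\frac{r_n^{10}\sum_{i\in\Lambda_n}\sigma_a(i)}{\max\{1,\sum_{i\in\Lambda_n}|\sigma_a(i)|\}},\qquad
b=\eta_n\big\lfloor\hat\beta_n(\sigma)/\eta_n+2^{-n}u\big\rfloor .
\]
Define $t_n(\sigma,u)=(-v)\cdot w\in S$ when
\begin{equation}\label{tests}
I_n(\sigma)=(v,w),\qquad\mar(I_n,\sigma)\geq3u\rho_n,\qquad|\pi(w)-b|\leq2\eta_n,
\end{equation}
and $t_n(\sigma,u)=s(b)$ otherwise.

Order $W_{n-1}$. For $s\in S$ and $u'\in\{1,\dots,N_n\}$, let $w_{n-1}(s,u')$ be the first $w$ with $\sum_{w'\leq w}p^{n-1}_{w'}(s)\geq u'/N_n$. This $w$ satisfies $p^{n-1}_w(s)>0$. For uniform $u'$ its distribution is within $2^{-n}$ of $(p^{n-1}_w(s))_w$ in $\ell^1$.

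For $n\geq2$ and $t\in S$, let $y(t,u')\in\{\pm1\}^{\Lambda_n}$ be the word which on each cube $g+\Lambda_{n-1}$, $g\in\Lambda_n\cap L_{n-1}G$, is the translate of the code word of $w_{n-1}(g\cdot t,u')$. We set
\[
R_{(n,\kappa,n)}(\sigma)=y\big(t_n(\sigma,u),u'\big)
\]
when $\sigma$ shows $(0,y_{(u,u')})$ in channel $(n,\kappa,n+1)$. Otherwise, and always when $n=1$, the value is $\emptyset$.

These rules satisfy (R1) and (R2). Let $\Phi$ and $c$ be the resulting map and cocycle.

\subsection{A martingale in the bundle}

Below, $(\epsilon_n)$ denotes a summable sequence which may change from line to line. It may depend on $K$, but not on $\beta\in K$ or on the measure. An assertion about stage $n$ holds \emph{with high probability} if it fails with probability at most $\epsilon_n$. We write $\sigma=\sigma(x)$.

Take the least colour which has a frame $j$ of stage $n$ with $0\in j+\Lambda_n$. We call this frame \emph{selected}, denote it by $j_n$, and denote its seed by $(u_n,u_n')$. If there is none, put $j_n=0$ and $u_n=u'_n=1$. Set
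\[
s_n(x)=(-j_n)\cdot t_n(T^{j_n}\sigma,u_n)\in S.
\]
This function depends on finitely many entries of $\sigma$, all in the stages $n$ and $n+1$. In particular it is locally constant on $\Omega$.

\begin{lemma}\label{stage}
Under an $n$-regular measure the following hold with high probability.
\begin{enumerate}
\item[1)] There is a selected frame, and the cube of each frame of stage $n$ either contains $\Delta(30L_{n-1})$ or is disjoint from it.
\item[2)] $|\hat\beta_n(T^j\sigma)-\beta|\leq\eta_n/10$ for $|j|\leq20L_n$, and $|\pi(s_n)-\beta|\leq4\eta_n$.
\item[3)] Let $|j|\leq20L_n$. If $j$ is a frame of colour $\kappa$ with seed $(u,u')$, then $R_{(n,\kappa,n)}$ has the value $y(t_n(T^j\sigma,u),u')$ at $T^j\sigma$, with margin at least $\rho_n$. If $j$ is not a frame of colour $\kappa$, the value is $\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Condition on a good skeleton. By Lemma \ref{fresh} the frames of one colour cover $0$ with probability at least $V_n2^{-k-2}=2^{-d-5}$, and the $n$ colours are independent. At most $CL_{n-1}L_n^{d-1}$ cubes meet $\Delta(30L_{n-1})$ without containing it. Each belongs to a frame with probability at most $n/V_n$.

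2) We argue as in Lemma \ref{reading}. With high probability each of the cubes $j+\Lambda_n$ contains at least $\lambda_nV_n$ starting points of thermometer slots, and the sum of their signs is within $V_nr_n^{-10.4}$ of its conditional mean. Then
\[
|\hat\beta_n-\beta|\leq r_n^{-0.4}/\lambda_n+Cr_n^{-20}\leq\eta_n/10.
\]
Hence $|b-\beta|\leq1.1\eta_n$, and the estimate for $\pi(s_n)$ follows from the definition of $t_n$. We note also that changing $\rho_n$ entries changes $\hat\beta_n$ by at most $Cr_n^{-7}/\lambda_n<2^{-n-1}\eta_n$.

3) For $n<m\leq M_n$ consider the following assertion.
\begin{quote}
$(*_m)$ For $|j|\leq20(m-n+1)L_n$, the value of $R_{(n,\kappa,m)}$ at $T^j\sigma$ is $y_z$, with margin at least $V_nr_m^{-17}$, if $j$ is a frame of colour $\kappa$ with seed $z$. Otherwise it is $\emptyset$.
\end{quote}
Since $V_nr_{M_n}^{-17}=r_{M_n}^5$, Lemma \ref{fresh} shows that $(*_{M_n})$ fails with probability at most $CM_n^dr_{M_n}^{-1/5}$.

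If $(*_m)$ holds, then $Y^{(n,\kappa,m)}$ agrees on $\Delta((20(m-n)+2)L_n)$ with the pattern of the patchwork formed by the frames and the code words of their seeds. Apply Lemmas \ref{writing} and \ref{reading}. Outside an event of probability $2/r_m$, every array within distance $V_nr_m^{-11}$ of $\sigma$ shows in channel $(n,\kappa,m)$ exactly these pieces among the positions $|j|\leq20(m-n)L_n$. Since $r_m^{-11}\geq r_{m-1}^{-17}$, this gives $(*_{m-1})$ when $m>n+1$. When $m=n+1$ it gives the asserted values of the label rule, and shows that the seed which the rule reads is constant on the ball of radius $\rho_n$. The failure probabilities, summed over $m$ and $\kappa$, are summable in $n$.

It remains to show that $t_n(\cdot,u)$ is constant on the ball of radius $\rho_n$ about $T^j\sigma$, for each frame $j$ in question with seed $(u,u')$. By the last sentence in the proof of 2), the number $b$ is constant on the ball for all but at most two values of $u$. If $\mar(I_n,T^j\sigma)\geq(3u+1)\rho_n$, then $I_n$ is constant on the ball and the second test in \eqref{tests} holds throughout. If $\mar(I_n,T^j\sigma)<(3u-1)\rho_n$, that test fails throughout. So at most three values of $u$ are exceptional.

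The frames and their exceptional values are determined by the skeleton, the position channels, the thermometer and the signs of $x$ in stage $n+1$. Given these, each seed is nearly uniform by Lemma \ref{fresh}. There are at most $Cn$ frames in question, so an exceptional value occurs with probability at most $Cn(2^{-n}+r_{M_n}^{-1/5})$.
\end{proof}

For $j\in G$ let $v(j)$ be the point of $j_{n+1}+L_nG$ with $j\in v(j)+\Lambda_n$. Put
\[
v_n=v(j_n),\qquad w^*_n=w_n(v_n\cdot s_{n+1},u'_{n+1}).
\]
Note that $|v_n|\leq2L_n$.

\begin{lemma}\label{transition}
Under an $(n+1)$-regular measure the following hold with high probability.
\begin{enumerate}
\item[1)] For $|j|\leq2L_n$ we have
\[
I_n(T^j\sigma)=\big(v(j)-j,\ w_n(v(j)\cdot s_{n+1},u'_{n+1})\big),
\]
with margin at least $2^{n+2}\rho_n$.
\item[2)] $s_n=(-v_n)\cdot w_n^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{stage} to stage $n+1$, and consider $Y^{(n+1,\kappa',n+1)}$ on $\Delta(30L_n)$. For the colours below the selected one it is constantly $1$. For the selected colour it is the pattern of the patchwork which has, at each $v\in j_{n+1}+L_nG$, the code word of $w_n(v\cdot s_{n+1},u'_{n+1})$. Lemmas \ref{writing} and \ref{reading}, with $L=L_n$, $m=n+1$ and $\ell=3$, give 1) with margin $V_nr_{n+1}^{-11}\geq2^{n+2}\rho_n$.

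By Lemma \ref{labels} and Lemma \ref{stage} we have $|\pi(w^*_n)-\beta|\leq5\eta_{n+1}$ and $|b-\beta|\leq1.1\eta_n$. So all the tests in \eqref{tests} hold at $T^{j_n}\sigma$, and 2) follows.
\end{proof}

Let $\mathcal D_n\subseteq\mathcal E_{n+1}$ be generated by $\mathcal E_n$ and the position channels of stage $n+1$. Then $v_n$ is $\mathcal D_n$-measurable.

\begin{lemma}\label{martingale}
Let $N>n$. The following hold under an $N$-regular measure.
\begin{enumerate}
\item[1)] If $F_w$, $w\in W_n$, are $\mathcal D_n$-measurable and $|F_w|\leq1$, then
\[
\Big|\EE F_{w_n^*}-\EE\sum_wF_w\,p^n_w(v_n\cdot s_{n+1})\Big|\leq\epsilon_n.
\]
\item[2)] If $f$ is an $\mathcal E_n$-measurable random element of the unit ball of $E_n$, then
\[
|\EE f(s_n)-\EE f(s_N)|\leq\sum_{k\geq n}\epsilon_k.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on $\mathcal D_n$, the thermometer of stage $n+1$, the signs of $x$ in the stages $>n+1$, and $u_{n+1}$. This fixes $F_w$, $v_n$ and $s_{n+1}$. If the skeleton is good for stage $n+1$ and there is a selected frame, then $u'_{n+1}$ remains nearly uniform by Lemma \ref{fresh}. This proves 1).

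For 2), use Lemma \ref{transition} and apply 1) to $F_w=f((-v_n)\cdot w)$. By Lemma \ref{labels}, with $g=-v_n$ and $s=v_n\cdot s_{n+1}$, we get $|\EE f(s_n)-\EE f(s_{n+1})|\leq\epsilon_n$. The spaces $E_n$ and the $\sigma$-algebras $\mathcal E_n$ increase, so the estimate can be iterated.
\end{proof}

\subsection{The isomorphism}

Let $\mu$ be a $\beta$-Gibbs measure for $c$, with $\beta\neq0$. By Lemma \ref{stage} the distributions of the $s_n$ are tight, and their limit points are carried by $S_\beta$. By Lemma \ref{martingale}, $\mu(f(s_n))$ converges for each $f\in\bigcup_kE_k$. These functions separate points, so all the limit points have the same barycentre $\Psi(\mu,\beta)\in S_\beta$. Thus
\begin{equation}\label{Psi}
f(\Psi(\mu,\beta))=\lim_{n\to\infty}\mu(f(s_n)),\qquad f\in\bigcup_kE_k.
\end{equation}

\begin{lemma}\label{continuous}
The map $\Psi$ is continuous, affine on the fibres, and equivariant.
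\end{lemma}

\begin{proof}
The functions $f(s_n)$ are continuous on $\Omega$, and the convergence in \eqref{Psi} is uniform in $\mu$ and $\beta\in K$. Since $\pi^{-1}(K)$ is compact, $\Psi$ is continuous. It is affine by \eqref{Psi}. For fixed $g$, item 1) of Lemma \ref{stage} shows that with high probability the same frame is selected at $0$ and at $g$. Then $s_n(T^gx)=g\cdot s_n(x)$, and equivariance follows.
\end{proof}

\begin{lemma}\label{injective}
The map $\Psi$ is injective.
\end{lemma}

\begin{proof}
Let $\mu$ be a $\beta$-Gibbs measure and $s=\Psi(\mu,\beta)$. We first show that
\begin{equation}\label{independent}
\lim_{N\to\infty}\mu\big(F(\xi)f(s_N)\big)=\nu_\beta(F)f(s)
\end{equation}
for bounded Borel $F$ and $f\in\bigcup_kE_k$. We may assume that $f\geq0$. Let $\psi$ be a weak limit point of $(f(s_N))_N$ in $L^2(\mu)$. If $x\sim y$, then $s_N(x)=s_N(y)$ for large $N$. Replacements of finite patterns have bounded Radon--Nikodym derivatives, so $\psi$ is invariant under them. Hence $\psi\mu$ is a multiple of a Gibbs measure. Lemma \ref{regular} now gives $\Phi_*(\psi\mu)=\mu(\psi)\nu_\beta=f(s)\nu_\beta$, which proves \eqref{independent}.

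Let $\varphi$ be a function of the letters in $\Delta(R)$, with $|\varphi|\leq1$. With probability tending to $1$ as $n\to\infty$, no slot of stage $\geq n$ has its variable letter in $\Delta(R)$. In the stages $k<n$, the signs of $x$ outside the label channels are $\mathcal E_k$-measurable. By (R1), the signs of $x$ in the label channels of stage $k$ in a cube $\Delta(R')$ are determined by $\mathcal E_k$ and the label channels of stage $k+1$ in $\Delta(R'+4L_k)$. For large $n$ we have
\[
R+4n^3+6+4\sum_{k\leq n-2}L_k\leq L_{n-1}.
\]
So, with probability tending to $1$, $\varphi(x)$ is determined by $\mathcal E_{n-1}$ and the active sets of the label channels of stage $n-1$ at the positions $|j|\leq2L_{n-1}$.

These active sets depend only on the restrictions of the rules to the balls of radius $\rho_{n-1}$ about the arrays $T^j\sigma$. By Lemma \ref{transition}, with high probability $I_{n-1}$ is constant on each such ball, passes the margin test there, and has a value determined by $j_n$, $u_n'$ and $s_n$. Finally, $s_n=(-v_n)\cdot w_n^*$ with high probability. Consequently there are $\mathcal D_n$-measurable functions $F_w$ of $\xi$, which do not depend on $\mu$, such that $|F_w|\leq1$ and $\varphi=F_{w_n^*}$ with probability tending to $1$.

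Set $A_n(\xi)=\sum_wF_w\,p^n_w(v_n\,\cdot)$. This is an $\mathcal E_{n+1}$-measurable random element of the unit ball of $E_{n+1}$. By Lemma \ref{martingale},
\[
\lim_{n\to\infty}\ \sup_{N>n}\big|\mu(\varphi)-\mu\big(A_n(\xi)(s_N)\big)\big|=0.
\]
Expand $A_n$ in a basis of $E_{n+1}$ and use \eqref{independent}. The result is
\[
\mu(\varphi)=\lim_{n\to\infty}\int A_n(\xi)(s)\,\mathrm d\nu_\beta(\xi),
\]
and the right hand side depends only on $s$.
\end{proof}

\begin{lemma}\label{surjective}
For $\beta\neq0$, every $s\in S_\beta$ is in the range of $\Psi$.
\end{lemma}

\begin{proof}
Let $N$ be large. For $v\in L_NG$ choose $w(v)\in W_N$ independently with distribution $(p^N_w(v\cdot s))_w$. Let $Y$ be the pattern of the patchwork with pieces $(v,y_{w(v)})$. Let $\zeta$ be independent of $Y$ with distribution $\nu_\beta$. Write $Y\zeta$ for the configuration obtained from $\zeta$ by multiplying the signs in channel $(N+1,1,N+1)$ by $Y$. Let $\mu_N$ be the distribution of $x=\Phi_N^{-1}(Y\zeta)$.

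The signs of $\Phi x$ in the stages $\leq N$ are those of $\zeta$, and the signs of $x$ in the stages $>N$ are those of $Y\zeta$. So $\mu_N$ is $N$-regular. Given $Y$, the distribution of $x$ is a $\beta$-Gibbs measure for the cocycle $c_0(Y\Phi_Nx,Y\Phi_Ny)$, which is within $4r_{N+1}^{-10}$ of $c_N$ in norm. Since $c_N\to c$, every weak* limit point $\mu$ of $(\mu_N)$ is a $\beta$-Gibbs measure for $c$.

Let $v\in L_NG$ satisfy $j_N\in v+\Lambda_N$. It is independent of $Y$. Apply Lemma \ref{reading} to $\zeta$. As in the proof of Lemma \ref{transition} we find that $s_N=(-v)\cdot w(v)$ with high probability. For $f$ in the unit ball of $E_n$ and $n\leq N$, Lemma \ref{labels} then gives $|\mu_N(f(s_N))-f(s)|\leq\epsilon_N$. By Lemma \ref{martingale},
\[
|\mu_N(f(s_n))-f(s)|\leq\epsilon_N+\sum_{k\geq n}\epsilon_k.
\]
Let $N\to\infty$ along a subsequence with $\mu_N\to\mu$, and then let $n\to\infty$. It follows that $\Psi(\mu,\beta)=s$.
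\end{proof}

\emph{Proof of Theorem \ref{main}:} Clearly 2) implies 1), and 1) implies 3) by Section 3. Assume 3), and consider the classical spin flow $\alpha^c$. Extend $\Psi$ by sending the trace state to the point of $S_0$. Both bundles are proper and have one point over $0$, so the extension is continuous. By Lemmas \ref{continuous}, \ref{injective} and \ref{surjective} it is an equivariant continuous bijection over $\mathbb R$ which is affine on the fibres. It is proper, and hence a homeomorphism.

The energy per site is $e=e_0\circ\Phi$, in the sense that $c(x,y)=\sum_g(e(T^gx)-e(T^gy))$. It is the uniform limit of the functions $e_0\circ\Phi_n$, and each $\Phi_n$ is a conjugacy of $(\Omega,T)$. Hence $-\beta e$ and $-\beta e_0$ have the same topological pressure. The function $e_0$ does not depend on $(S,\pi)$, and it is a H\"older continuous function of the letters on one line. Its pressure is therefore that of a H\"older function on a one-dimensional full shift, which is real analytic in $\beta$, \cite{Ru}. \qed

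\section{Extreme variation of KMS simplexes}

The trivial action has zero entropy, so Theorem \ref{main} has the following consequence.

\begin{cor}\label{trivial}
Let $d\geq1$ and $q\geq2$. Every proper simplex bundle with non-empty fibres and one point over $0$ is the KMS bundle of a classical spin flow on $\bigotimes_{\mathbb Z^d}M_q(\mathbb C)$ whose KMS states are all translation invariant. In particular, there is such a flow for which the simplexes $S^\alpha_\beta$, $\beta\neq0$, are infinite dimensional Bauer simplexes, no two of which are affinely homeomorphic.
\end{cor}

For the last statement one applies the first to the KMS bundle of the action in Theorem 1.1 of \cite{Th}. At the other extreme, the translation symmetry can be broken at all finite temperatures in any way that has zero entropy.

\begin{cor}\label{single}
Let $X$ be a non-empty metrizable Choquet simplex with an action of $\mathbb Z^d$ by affine homeomorphisms. The following are equivalent.
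\begin{enumerate}
\item[1)] $X$ is equivariantly affinely homeomorphic to $S^\alpha_\beta$ for some spin flow $\alpha$ and some $\beta$.
\item[2)] There is a classical spin flow for which this holds for all $\beta\neq0$.
\item[3)] The action on $X$ has zero topological entropy.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition \ref{entropy} it suffices to deduce 2) from 3). The action has a fixed point $o$ by the Markov--Kakutani theorem. Apply Theorem \ref{main} to
\[
S=\big\{\big(o+\min\{1,|\beta|\}(s-o),\ \beta\big):s\in X,\ \beta\in\mathbb R\big\}.\qedhere
\]
\end{proof}

A homeomorphism of a compact metric space has zero entropy if and only if the induced map on the probability measures does, \cite{GW}. Hence a homeomorphism can occur as the shift on the extremal KMS states of a spin chain exactly when its entropy is zero. An irrational rotation gives a chain with a circle of quasi-periodic phases. Translation on $\mathbb Z\cup\{\pm\infty\}$ gives a chain with two invariant phases and one orbit of interface states between them.

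\begin{remark}
The flows $\alpha^c$ are inner perturbations of generalized gauge actions. This is a case of a result of Renault, \cite{Re2}, and we recall the argument. Let $\emptyset=\Gamma_0\subset\Gamma_1\subset\cdots$ be finite sets with union $G$, and let $x^{(n)}$ be $x$ with the letters in $\Gamma_n$ replaced by $0$. Set $g_n(x)=c(x^{(n-1)},x^{(n)})$, so that $c(x,y)=\sum_n(g_n(x)-g_n(y))$. Choose $\Gamma_{n+1}$ so large that $g_n$ is within $2^{-n}$ of a function $g_n'$ of the letters in $\Gamma_{n+1}\setminus\Gamma_{n-1}$. The $g_n'$ define a potential on the Bratteli diagram whose $n$'th level consists of the patterns on $\Gamma_n\setminus\Gamma_{n-1}$. The flow $\alpha^c$ is the perturbation of the corresponding generalized gauge action by $\sum_n(g_n-g_n')\in C(\Omega)$.
\end{remark}

The interactions in Theorem 6.2.4 of \cite{BR} are more regular than ours, and under the stronger summability condition of Proposition 6.2.45 in \cite{BR} the KMS state is unique at high temperature. For such interactions the fibres near $0$ are points, so Theorem \ref{main} cannot hold as stated. Our method does not decide the intermediate case.

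\begin{q}
Which proper simplex bundles with an action of $\mathbb Z^d$ come from translation invariant classical interactions $(\phi_X)$ with $\sum_{X\ni0}\|\phi_X\|<\infty$?
\end{q}

\end{document}
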